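\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{array,float}
\usepackage[a4paper,margin=3cm]{geometry}

\swapnumbers
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Theorem*}{Theorem}

\newcommand*\scal[2]{\langle #1\mid #2\rangle}
\newcommand*\Har[1]{\mathcal{H}^{(#1)}}
\newcommand*\Pol[1]{\mathcal{P}^{(#1)}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\HH{\mathbb{H}}
\newcommand*\Se{\mathbb{S}}
\newcommand*\SL{\mathrm{SL}}
\newcommand*\Cusp{\mathcal{S}}
\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\arraystretch{1.25}

\title{Spherical cubature formulas of every strength from lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In any integral lattice, the shells of norm $O(t^2)$, with one positive weight
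for each shell, give a spherical cubature formula of strength~$t$. The order
$t^2$ is optimal. In even dimensions, some disjoint union of shells is a
spherical $t$-design. When weights may vary within a shell, we find the exact
asymptotic length of the vectors needed, for every lattice, and obtain formulas
whose size has the optimal order. On $\Se^7$, we reduce the sizes found by
de la Harpe, Pache and Venkov from $24\,240$ to $11\,710$ in strength~$13$, and
from $26\,400$ to $25\,360$ in strength~$15$.
\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $\sigma$ be the invariant probability measure on the unit
sphere $\Se^{n-1}$ of $\RR^n$. A finite set $X\subset\Se^{n-1}$ with
\emph{positive} weights $W(x)$ is a \emph{cubature formula of strength $t$} if
\[
  \sum_{x\in X}W(x)f(x)=\int_{\Se^{n-1}}f\,d\sigma
\]
for all polynomials $f$ of degree at most $t$. Its \emph{size} is the number
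$|X|$ of nodes. If the weights are equal, $X$ is a \emph{spherical $t$-design}.
For fixed $n$, the least possible size has order $t^{n-1}$, both for cubature
formulas and for designs \cite{DGS,BRV}.

Let $\Lambda\subset\RR^n$ be an even lattice; any integral lattice becomes even
after rescaling. Its \emph{level} is the least integer $N\ge1$ for which
$\sqrt N\Lambda^*$ is even. We write
\[
  X_m=\bigl\{x/\sqrt{2m}\bigm| x\in\Lambda,\ \scal xx=2m\bigr\}
\]
for its normalized shells. A \emph{shell formula} is a cubature formula supported
by a finite union of sets $X_m$, with weights $W(x)=\sum_{m:\,x\in X_m}W_m$, where
$W_m>0$ for each shell used.

Following Goethals and Seidel \cite{GS}, de la Harpe, Pache and Venkov \cite{HPV}
constructed such formulas for a list of remarkable lattices and unions of
lattices. They reach strength $15$ with $D_4$ and $E_8$, and strength $19$ with
the Leech lattice. The numbers $W_m$ solve a linear system given by cusp forms,
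and their positivity is checked case by case. It can fail, as it does for the
first three shells of $E_8$ in strength~$13$.

The purpose of this paper is to solve the positivity problem for all lattices and
all strengths, and to improve the sizes obtained in \cite{HPV} on $\Se^7$.

\paragraph{Results on whole shells}

\begin{Theorem*}[Shells]
Let $\Lambda$ be an even lattice of level $N$ in $\RR^n$, and let $t\ge2$.
\begin{enumerate}
\item For every $R\ge5N^3(t+n/2)$, the shells $X_m$ with $2m\le R^2$ carry a shell
  formula of strength $t$, with rational weights.
\item If $n$ is even, there are finitely many pairwise disjoint shells $X_m$ whose
  union is a spherical $t$-design.
\end{enumerate}
\end{Theorem*}

Thus the vectors of length at most $5(t+4)$ suffice in $E_8$, and those of length
at most $5(t+12)$ in the Leech lattice. Claim~(ii) contrasts with the case of one
shell: Lehmer's conjecture says that no single shell of $E_8$ is an $8$-design
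(see \cite{HPV}).

Claim (i) comes from a bound, quadratic in the weight, for the first sign change
of a cuspidal quasimodular form (Theorem~\ref{Sign}). In integral weight, the
existence of sign changes is known \cite{KKL}; for bounds on the order of vanishing
in level one, see \cite{Pellarin}. In (ii), weights are removed by means of
disjoint sets with equal sums, found with the sunflower lemma. This device is used
by Misawa, Sawa and \v Spiranec \cite{MSS} to construct rational designs. Here
Hecke operators take the place of their group action.

\paragraph{Results with arbitrary weights}

For any lattice $\Lambda\subset\RR^n$, integral or not, let $R_\Lambda(t)$ be the
least $R$ such that some cubature formula of strength $t$ has all its nodes among
the points $x/|x|$ with $x\in\Lambda$ and $0<|x|\le R$.

\begin{Theorem*}[Radius]
Let $\lambda$ be the length of a shortest nonzero vector of $\Lambda^*$. Then
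\[
  R_\Lambda(t)\sim\frac{t}{2\pi\lambda}\qquad(t\to\infty).
\]
This radius is attained by a formula of size at most
$2\binom{n+t-1}{n-1}=O(t^{n-1})$.
\end{Theorem*}

In particular, Claim (i) above has the best possible order in $t$, for every
lattice. The estimate $R_\Lambda(t)=O(t)$ follows from the work of Mhaskar,
Narcowich and Ward on scattered nodes \cite{MNW}. The new point is the constant.

\paragraph{\boldmath Results on $\Se^7$}

\begin{Theorem*}[$\Se^7$]
There are antipodal cubature formulas on $\Se^7$
\begin{enumerate}
\item of strength $13$ and size at most $11\,710$,
\item of strength $15$ and size at most $25\,360$.
\end{enumerate}
\end{Theorem*}

The smallest sizes we know of in the literature are $24\,240$ and $26\,400$, from
Theorem~$E_8$ of \cite{HPV}; see \cite{HNTW} for a recent study of these formulas.
Our nodes do not form shells. They lie on orbits of complex lines under the groups
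$G_{32}$ and $G_{31}$, which preserve the Eisenstein and the Gaussian structure of
$E_8$. Mohammadpour and Waldron \cite{MW} obtained projective $5$-designs from
orbits of these groups. We find a projective $6$-design and a projective
$7$-design, and lift them by a refinement of the construction of K\"onig
\cite{Konig} and Kuperberg \cite{Kuperberg}.

\medskip
Section~\ref{SectResults} lists the questions that these theorems leave open.

\section{Harmonic polynomials and two lemmas}

Let $\Har k$ be the space of real harmonic homogeneous polynomials of degree $k$
on $\RR^n$. Throughout, $l=\lfloor t/2\rfloor$. Consider positive weights of total
mass~$1$ that are invariant under $x\mapsto-x$. They have strength $t$ if and only
if they annihilate $\Har{2j}$ for $1\le j\le l$. Equivalently, they integrate
exactly the homogeneous polynomials of degree~$2l$.

Positive weights will be provided by Stiemke's classical alternative.

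\begin{Lemma}\label{Stiemke}
Let $V$ be a subspace of $\RR^M$ containing no nonzero vector with all coordinates
nonnegative. Then $V^\perp$ contains a vector with all coordinates positive. If
$V$ is spanned by rational vectors, this vector can be chosen in $\ZZ^M$.
\end{Lemma}

\begin{proof}
Separate $V$ from the standard simplex by a hyperplane. For the last claim, note
that rational points are dense in $V^\perp$.
\end{proof}

Let $\HH$ be the upper half-plane, and set
\[
  \psi(u)=u\,e^{1-u}\qquad(u\ge0).
\]
This function increases up to $\psi(1)=1$ and then decreases.

\begin{Lemma}\label{Decay}
Let $a,\beta>0$, and let $G$ be holomorphic on $\HH$ with $(\Im z)^a|G(z)|\le S$.
Assume that $e^{\beta\Im z}G(z)$ is bounded for $\Im z\ge a/\beta$. Then
\[
  (\Im z)^a|G(z)|\le S\,\psi(\beta\,\Im z/a)^a\qquad\text{for }\Im z\ge a/\beta .
\]
\end{Lemma}

\begin{proof}
The holomorphic function $e^{-i\beta z}G(z)$ is bounded on this half-plane, and
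its modulus on the boundary is at most $S(e\beta/a)^a$. By the
Phragm\'en--Lindel\"of principle, the same bound holds inside.
\end{proof}

\section{Modular forms}

For a lattice $\Lambda$ and $P\in\Har{2j}$, set
$\Theta_{\Lambda,P}(z)=\sum_{x\in\Lambda}P(x)e^{\pi i\scal xxz}$. By Poisson
summation,
\begin{equation}\label{Poisson}
  z^{-n/2-2j}\,\Theta_{\Lambda,P}(-1/z)=\text{const}\cdot\Theta_{\Lambda^*,P}(z).
\end{equation}
We write $(c,d)$ for the bottom row of $g\in\SL_2(\RR)$, and
$(f|_\kappa g)(z)=(cz+d)^{-\kappa}f(gz)$. Induction on $r$ gives, for any
holomorphic $f$,
\begin{equation}\label{Deriv}
  f^{(r)}|_{\kappa+2r}\,g=\sum_{s=0}^r\binom rs
  \frac{\Gamma(\kappa+r)}{\Gamma(\kappa+r-s)}
  \Bigl(\frac c{cz+d}\Bigr)^s(f|_\kappa g)^{(r-s)} .
\end{equation}

Assume now that $\Lambda$ is even of level $N$. Then
$\Theta_{\Lambda,1}|_{n/2}\gamma=\chi(\gamma)\Theta_{\Lambda,1}$ for
$\gamma\in\Gamma_0(N)$, where $|\chi(\gamma)|=1$. For $j\ge1$, let $\Cusp_j$ be the
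space of holomorphic functions $f$ on $\HH$ such that
\begin{itemize}
\item $f|_{n/2+2j}\,\gamma=\chi(\gamma)f$ for all $\gamma\in\Gamma_0(N)$;
\item for all $g\in\SL_2(\ZZ)$, the function $f|_{n/2+2j}\,g$ is a power series in
  $e^{2\pi iz/N}$ without constant term.
\end{itemize}
Such a function has an expansion $f=\sum_{m\ge1}a_f(m)e^{2\pi imz}$. It is
classical, for $n$ even or odd, that $\Theta_{\Lambda,P}\in\Cusp_j$ for all
$P\in\Har{2j}$; see \cite[Chap.~10]{Iwaniec}.

\begin{Theorem}\label{Sign}
Let $l\ge1$ and $w=2l+n/2$. Let $f_j\in\Cusp_j$ for $1\le j\le l$, and set
\[
  A(m)=\sum_{j=1}^l m^{l-j}a_{f_j}(m).
\]
If $A(m)\ge0$ for all $m\le M:=\frac{25}2N^6w^2$, then $A(m)=0$ for all $m$.
\end{Theorem}

The idea is as follows. Positivity makes the generating function of $A$ very
small in a horizontal strip at height about $1/w$. Along an orbit of
$\Gamma_0(N)$, this function is described by one polynomial of degree less than
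$l$. The orbit of a point where it is nearly maximal meets the strip often enough
to determine this polynomial.

\begin{proof}
Set
\[
  F(z)=\sum_{m\ge1}A(m)e^{2\pi imz}=\sum_{j=1}^l(2\pi i)^{j-l}f_j^{(l-j)}(z),
  \qquad \Phi(z)=(\Im z)^{w/2}|F(z)|,
\]
and let $S=\sup_\HH\Phi$. Suppose that $S>0$. Note that $w\ge3$.

\medskip\emph{Step 1: values along an orbit.}
By \eqref{Deriv}, for $g\in\SL_2(\ZZ)$,
\begin{equation}\label{Quasi}
  (F|_wg)(z)=\sum_{s=0}^{l-1}F_{g,s}(z)\Bigl(\frac c{cz+d}\Bigr)^s ,
\end{equation}
where each $F_{g,s}$ is a power series in $e^{2\pi iz/N}$ without constant term.
Replacing $g$ by another element of $\Gamma_0(N)g$ multiplies all the $F_{g,s}$ by
one constant of modulus~$1$. For $z=x+iy$ we have
$\Phi(gz)=y^{w/2}|(F|_wg)(z)|$, and
\[
  \frac c{cz+d}=\frac{1-\zeta}{2iy},\qquad\text{where}\quad
  \zeta=\zeta(c,d)=\frac{c\bar z+d}{cz+d},\quad|\zeta|=1 .
\]
Fix $z$ and a coset $\Gamma_0(N)g_0$. It follows that there is a polynomial $p$ of
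degree less than $l$ such that
\begin{equation}\label{Orbit}
  \Phi(gz)=|p(\zeta(c,d))|\qquad\text{for all }g\in\Gamma_0(N)g_0 .
\end{equation}

Every point of $\HH$ is of the form $gz$ with $y\ge\sqrt3/2$, and there are
finitely many cosets. Hence $S<\infty$. By \eqref{Quasi}, Lemma~\ref{Decay}
applies to $F|_wg$ with $a=w/2$ and $\beta=2\pi/N$. It gives
\begin{equation}\label{Cusp}
  \Phi(gz)\le S\,\psi\Bigl(\frac{4\pi y}{Nw}\Bigr)^{w/2}
  \qquad\text{for }y\ge\frac{Nw}{4\pi}.
\end{equation}
We can therefore choose $g_0$ and $z=x+iy$, fixed from now on, such that
\begin{equation}\label{Max}
  \Phi(g_0z)>S/2,\qquad \sqrt3/2\le y\le Nw/12 .
\end{equation}
Indeed, $y>Nw/12$ implies $\Phi(g_0z)\le S\psi(\pi/3)^{w/2}$, and $\psi(\pi/3)<1$.

\medskip\emph{Step 2: $\Phi$ is small in a strip.}
Let $z'=x'+iy'$ satisfy
\begin{equation}\label{Strip}
  \tfrac{36}{25}N^4w\le 1/y'\le4\pi N^5w .
\end{equation}
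Set $T=y'^{\,w/2}\sum_{m>M}|A(m)|e^{-2\pi my'}$. The positivity assumption gives
\[
  \Phi(z')\le\Phi(iy')+2T .
\]
Let $u_0=25N/2$. Since $iy'=-1/(i/y')$ and $4\pi/(Nwy')\ge18N^3\ge u_0$,
inequality \eqref{Cusp} yields $\Phi(iy')\le S\psi(u_0)^{w/2}$.

Computing $A(m)$ as an integral at height $w/(4\pi m)$, we find
\[
  y'^{\,w/2}|A(m)|e^{-2\pi my'}\le S\,\psi(4\pi my'/w)^{w/2}.
\]
For $m>M$, the argument of $\psi$ is at least $u_0+(m-M)/(N^5w^2)$. Also
$\psi(u)\le\psi(u_0)e^{-(u-u_0)/2}$ for $u\ge u_0$. Summing a geometric series, we
get $T\le(1+4N^5w)S\psi(u_0)^{w/2}$. Consequently
\begin{equation}\label{Small}
  \Phi(z')\le9N^5w\,S\,\psi(u_0)^{w/2}.
\end{equation}

\medskip\emph{Step 3: the orbit meets the strip at least $l$ times.}
Let $(c_0,d_0)$ be the bottom row of $g_0$. Every coprime pair
$(c,d)\equiv(c_0,d_0)\bmod N$ is the bottom row of some $g\in\Gamma_0(N)g_0$. Set
\[
  C=\bigl\lceil\sqrt{w/y}\,\bigr\rceil,\qquad L=\tfrac65N^2Cy .
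\]
By \eqref{Max}, we have $L\ge N^2C$ and
$w\le C^2y\le w\bigl(1+\sqrt{N/12}\bigr)^2\le\frac53Nw$. Consider those pairs for
which
\[
  1\le c\le NC,\qquad L\le|cx+d|<2L .
\]
For them, $1/\Im(gz)=(cx+d)^2/y+c^2y$ lies between $\frac{36}{25}N^4C^2y$ and
$\frac{169}{25}N^4C^2y$. So $gz$ is in the strip \eqref{Strip}.

Let $\varphi$ be Euler's function. There are $C$ possible values of $c$. For each
of them, a half-open interval of length $Nc$ contains at least $\varphi(c)$
integers $d\equiv d_0\bmod N$ prime to $c$. (A prime dividing both $c$ and $N$
does not divide $d_0$.) Since $L\ge Nc$, each of the two intervals allowed for $d$
contains at least $L/(2Nc)$ disjoint intervals of this length. Next,
\[
  \sum_{c\le NC}\frac c{\varphi(c)}\le NC\sum_{k\ge1}\frac{\mu(k)^2}{k\varphi(k)}
  =NC\,\frac{\zeta(2)\zeta(3)}{\zeta(6)}<2NC .
\]
By the Cauchy--Schwarz inequality, the sum of $\varphi(c)/c$ over our $C$ values
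is at least $C/(2N)$. The number of pairs is thus at least
\[
  \frac LN\cdot\frac C{2N}=\frac35C^2y\ge\frac35w>l .
\]
For two distinct pairs, $cd'-c'd$ is a nonzero multiple of $N$. Hence, by
\eqref{Strip},
\[
  |\zeta(c,d)-\zeta(c',d')|=\frac{2y\,|cd'-c'd|}{|cz+d|\,|c'z+d'|}
  \ge\delta:=\frac1{2\pi N^4w}.
\]

\medskip\emph{Step 4: interpolation.}
Keep $l$ of the points $\zeta(c,d)$. Seen from any one of them, the $k$th nearest
of the others is at angular distance at least $k\delta/2$, hence at distance at
least $k\delta/\pi$. By Lagrange's formula, the maximum of $|p|$ on the unit
circle exceeds its maximum on these points by a factor of at most
\[
  l\,\frac{(2\pi/\delta)^{l-1}}{(l-1)!}
  =l\,(8\pi^2N^4)^{l-1}\frac{(w/2)^{l-1}}{(l-1)!}
  \le(16\pi^2eN^4)^{w/2}\le(430N^4)^{w/2}.
\]
We have $\psi(u_0)\le N^{-11}\psi(25/2)$ and $430\,\psi(25/2)<1/18$. So
\eqref{Orbit} and \eqref{Small} give
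\[
  \Phi(g_0z)\le9N^5w\,(18N^7)^{-w/2}S\le9w\,18^{-w/2}S<S/2 ,
\]
because $w\ge3$. This contradicts \eqref{Max}.
\end{proof}

\section{Construction of cubature formulas and designs from shells}

We keep the notation of the previous section, with $l=\lfloor t/2\rfloor$ and
$w=2l+n/2$.

\begin{Proposition}\label{Weights}
For every real $M\ge\frac{25}2N^6w^2$, there are positive integers $W_m$,
$1\le m\le M$, such that
\begin{equation}\label{Rel}
  \sum_{m\le M}W_m\,m^{-j}a_f(m)=0
\end{equation}
for $1\le j\le l$ and for all $f\in\Cusp_j$ with integral coefficients.
\end{Proposition}

\begin{proof}
Let $V$ be the real span of the vectors $\bigl(m^{l-j}a_f(m)\bigr)_{m\le M}$, for
all such $j$ and $f$. By Theorem~\ref{Sign}, Lemma~\ref{Stiemke} applies to $V$.
It gives positive integers $u_m$, and we take $W_m=m^lu_m$.
\end{proof}

\begin{proof}[Proof of Theorem (Shells), Claim (i)]
Since the Gram matrix of $\Lambda$ is rational, $\Har{2j}$ has a basis of
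polynomials with integral values on $\Lambda$. For such a polynomial $P$, write
$a_P(m)$ for the coefficients of $\Theta_{\Lambda,P}$. Then
\[
  \sum_{x\in X_m}P(x)=(2m)^{-j}a_P(m).
\]
So the weights of Proposition~\ref{Weights}, for $M=R^2/2$, annihilate $\Har{2j}$
for $1\le j\le l$. One of the shells is nonempty, since $\det\Lambda\le N^n$ and
Minkowski's theorem gives a nonzero vector with $\scal xx\le nN\le R^2$. It remains
to divide by the total mass.
\end{proof}

By Carath\'eodory's theorem, at most $1+\sum_{j\le l}\dim\Cusp_j$ of these shells
already carry a shell formula of strength $t$. This is the number of equations in
the linear system of \cite{HPV}. For $E_8$, it is $t^2/48+O(t)$.

\begin{proof}[Proof of Theorem (Shells), Claim (ii)]
For $n$ even, $\chi$ is a real Dirichlet character modulo $N$, and $\Cusp_j$ is the
usual space of cusp forms of weight $n/2+2j$ and character $\chi$. The Hecke
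operators $T_b$ act on it and preserve integrality of coefficients. If $b$ is
prime to $m$, then $a_{T_bf}(m)=a_f(mb)$.

Choose an integer $M\ge\frac{25}2N^6w^2$ so large that a modular form of weight
$n/2$, level $N$ and character $\chi$ is zero when its coefficients of index
$1,\dots,M$ vanish. This is possible because these forms constitute a
finite-dimensional space containing no nonzero constant. Let $m_1,\dots,m_K$ be a
list in which each $m\le M$ occurs $W_m$ times.

Let $\Pi$ be the product of the first $r$ primes that exceed $M$ and are congruent
to $1$ modulo $N$. Then $\log\Pi=O(r\log r)$. To each divisor $b$ of $\Pi$, attach
the vector
\[
  v(b)=\bigl(b^{-j}a_P(mb)\bigr)_{j,P,m},
\]
where $0\le j\le l$, $m\le M$, and $P$ runs through the basis of $\Har{2j}$ chosen
above ($P=1$ for $j=0$). The entries of $\Pi^lv(b)$ are integers of size at most
$\Pi^{O(1)}$. So the sums $\sum_{b\in B}v(b)$, over all sets $B$ of divisors, take
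at most $e^{O(r\log r)}$ values.

Let $h=r^2$. For large $r$, there are at least $(2^r/h)^h$ sets $B$ with $h$
elements, and so more than $h!\,K^h$ of them have the same sum. By the sunflower
lemma \cite{ER}, among these there are $K$ sets whose pairwise intersections all
coincide. Removing this common part, we obtain disjoint nonempty sets
$B_1,\dots,B_K$ with equal sums.

Consider the shells $X_{m_ib}$, for $1\le i\le K$ and $b\in B_i$. They are pairwise
disjoint. Indeed, $X_m$ can meet $X_{m'}$ only if $mm'$ is a square, and
$m_ib\,m_{i'}b'$ is a square only if $b=b'$, hence $i=i'$. For their union $X$,
the equality of the sums gives
\[
  2^j\sum_{x\in X}P(x)=\sum_{i=1}^Km_i^{-j}\sum_{b\in B_i}b^{-j}a_P(m_ib)
  =\sum_{b\in B_1}b^{-j}\sum_{m\le M}W_m\,m^{-j}a_P(mb).
\]
For $j\ge1$, each inner sum vanishes, by \eqref{Rel} applied to
$T_b\Theta_{\Lambda,P}$. For $j=0$, each inner sum is positive by the choice of
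$M$, since $T_b\Theta_{\Lambda,1}$ has the nonzero constant term
$\prod_{p\mid b}(1+p^{n/2-1})$. So $X$ is nonempty, and it is a $t$-design.
\end{proof}

\section{Bounds on the length of the vectors}

In this section, $\Lambda$ is an arbitrary lattice in $\RR^n$, and we prove
Theorem (Radius). The claim on the size follows from Carath\'eodory's theorem,
applied to antipodal pairs of nodes and to the space of homogeneous polynomials of
degree $2l$. The asymptotic formula is the conjunction of the next two
propositions.

\begin{Proposition}
We have $R_\Lambda(t)\ge(1+o(1))\,t/(2\pi\lambda)$.
\end{Proposition}

\begin{proof}
Let $y\in\Lambda^*$ have length $\lambda$, and set $u(\xi)=\scal\xi y/\lambda$. At
a point $x/|x|$ with $x\in\Lambda$ and $|x|\le R$, either $u=0$ or
$|u|\ge1/(\lambda R)$.

Let $t\ge4$, and let $s$ be the largest odd integer with $2s-2\le t$. Let $Q$ be
the orthogonal polynomial of degree $s$ for the weight $(1-u^2)^{(n-3)/2}$, and
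let $u_1$ be its least positive zero. Darboux's formula
\cite[Theorem~8.21.8]{Szego} gives $u_1\le(1+o(1))\pi/s=(1+o(1))2\pi/t$.

The polynomial $Q_1=Q/(u^2-u_1^2)$ is odd. The product $QQ_1=(u^2-u_1^2)Q_1^2$ has
degree at most $t$, and its integral on the sphere is zero. If
$1/(\lambda R)>u_1$, this product is nonnegative at all nodes. A formula of
strength $t$ then forces $Q_1$ to vanish at all nodes, which contradicts
$\int Q_1^2\,d\sigma>0$. Hence $R_\Lambda(t)\ge1/(\lambda u_1)$.
\end{proof}

\begin{Proposition}
Let $\varepsilon>0$ and $r=(1+\varepsilon)t/(2\pi\lambda)$. For $t$ large enough,
$R_\Lambda(t)\le(1+\varepsilon)r$.
\end{Proposition}

\begin{proof}
Suppose that this fails for infinitely many $t$. For each of them,
Lemma~\ref{Stiemke} provides a real homogeneous polynomial $f=f_t$ of degree $2l$
such that
\[
  \int f\,d\sigma=0,\qquad\max_{\Se^{n-1}}|f|=1,\qquad
  f(x)\ge0\ \text{ for }x\in\Lambda,\ |x|\le(1+\varepsilon)r .
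\]
Constants below depend only on $\Lambda$ and $\varepsilon$.

\medskip\emph{Step 1: $f$ is small at the lattice points of an annulus.}
Set $a=l+n/2$ and
\[
  \Theta(z)=(\pi e/l)^l\sum_{x\in\Lambda}f(x)e^{\pi i|x|^2z},
  \quad\text{so that}\quad
  y^l\Theta(iy)=\sum_{x\ne0}f\Bigl(\frac x{|x|}\Bigr)
  \psi\Bigl(\frac{\pi y|x|^2}l\Bigr)^l .
\]
We have $\psi^l\le\psi$, and $\sum_{x\ne0}\psi(|x|^2/\rho^2)=O(\rho^n)$ uniformly
in $\rho>0$. Estimating term by term, we get $(\Im z)^a|\Theta(z)|=O(l^{n/2})$ on
$\HH$. The same bound then holds for $G(z)=z^{-2a}\Theta(-1/z)$.

Since $f$ has mean zero, $f=\sum_{j=1}^l|x|^{2l-2j}P_j$ with $P_j\in\Har{2j}$.
Thus $\Theta$ is a linear combination of the derivatives
$\Theta_{\Lambda,P_j}^{(l-j)}$. By \eqref{Poisson} and \eqref{Deriv}, the function
$e^{\pi\lambda^2\Im z}G(z)$ is bounded on every half-plane $\Im z\ge y_0>0$. Apply
Lemma~\ref{Decay} with $\beta=\pi\lambda^2$, at the point $z=i\pi r^2/l$. We obtain
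\[
  \sum_{x\ne0}f(x/|x|)\,\psi(|x|^2/r^2)^l
  =O(r^n)\,\psi\Bigl(\frac{\pi^2\lambda^2r^2}{al}\Bigr)^a .
\]
The last argument of $\psi$ tends to $(1+\varepsilon)^2$, so the sum is
exponentially small in $l$. So is the contribution of $|x|>(1+\varepsilon)r$,
which is $O(r^n)\,\psi((1+\varepsilon)^2)^{l-1}$. The remaining terms are
nonnegative. For large $t$, each of them is therefore at most $e^{-2\eta l}$, for
some fixed $\eta>0$. Choose $0<\theta<1$ with $\psi(\theta^2)\ge e^{-\eta}$. Then
\begin{equation}\label{Annulus}
  0\le f(x/|x|)\le e^{-\eta l}\qquad
  \text{for }x\in\Lambda,\ \theta r\le|x|\le r .
\end{equation}

\medskip\emph{Step 2: passage to the limit.}
We argue in the manner of Beurling's weak limits in sampling theory. Choose an
orthogonal map $O_t$ that sends a maximum point of $|f_t|$ on the sphere to
$(0,1)\in\RR^{n-1}\times\RR$. Set
\[
  g_t(u)=f_t\bigl(O_t^{-1}(u/t,1)\bigr),\qquad u\in\RR^{n-1}.
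\]
By Kellogg's theorem \cite{Kellogg}, a real homogeneous polynomial of degree $k$
that is bounded by $1$ on the sphere has its gradient bounded by $k$ there. By
iteration, all partial derivatives of $g_t$ at $0$ are bounded by $1$. Along a
subsequence, $g_t$ therefore converges locally uniformly to an entire function
$g$, with $|g(0)|=1$.

We may also assume that $O_t\to O$, and that the lattices
\[
  \Gamma_t=\{(u,\rho)\mid(u,t\rho)\in O_t\Lambda\}
\]
converge in the Chabauty topology to a closed subgroup $\Gamma$ of $\RR^n$. This
means that every point of $\Gamma$ is a limit of points of the $\Gamma_t$, and
that every accumulation point of such a sequence is in $\Gamma$.

Let $\rho_1=r/t$, which does not depend on $t$. For $x=O_t^{-1}(u,t\rho)$, with $u$
bounded and $\rho\ge\theta\rho_1$, we have $|x|=t\rho\,(1+O(t^{-2}))$. Hence
$g_t(u/\rho)=(1+O(1/t))f_t(x/|x|)$, and \eqref{Annulus} implies
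\[
  g(u/\rho)=0\qquad\text{for }(u,\rho)\in\Gamma,\ \theta\rho_1<\rho<\rho_1 .
\]

Let $L$ be the projection of $O\Lambda$ to $\RR^{n-1}$. It contains a lattice of
full rank, and $L\times\{0\}\subset\Gamma$. Moreover, every point $(0,t\rho)$ is at
bounded distance from $O_t\Lambda$, so the last coordinate maps $\Gamma$ onto
$\RR$. A closed subgroup of $\RR^n$ is a countable union of translates of a linear
subspace that it contains. Therefore $\Gamma$ contains a line $\RR(b,1)$.

It follows that $g(b+u/\rho)=0$ for all $u\in L$ and all $\rho$ in an interval. By
analyticity, $g$ vanishes on all the lines $b+\RR u$, $u\in L$. Their union is
dense in $\RR^{n-1}$, so $g=0$. This is a contradiction.
\end{proof}

\section{\boldmath Construction of cubature formulas on $\Se^7$}

We identify $\RR^8$ with $\CC^4$, and $\scal\cdot\cdot$ is now the Hermitian
product, linear in the first variable. Let $\Pol{p,q}$ be the space of polynomials
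that are homogeneous of degree $p$ in $x$ and of degree $q$ in $\bar x$. A
\emph{projective $s$-design} is a finite set of complex lines $\ell=\CC x_\ell$,
$|x_\ell|=1$, with weights $w_\ell>0$, such that
$\sum w_\ell f(x_\ell)=\int f\,d\sigma$ for all $f\in\Pol{s,s}$.

\subsection{Lifting projective designs}

Placing a regular $(2s+2)$-gon on each line gives a formula of strength $2s+1$
\cite{Konig,Kuperberg}. Smaller polygons can be used if their errors cancel from
one line to another.

\begin{Lemma}\label{Lift}
Let $s\in\{6,7\}$, and consider a projective $s$-design with $L$ lines. Let
$c_\ell$ be complex numbers with $|c_\ell|\le1$ and
\begin{equation}\label{Cancel}
  \sum_\ell w_\ell\,c_\ell\,f(x_\ell)=0\qquad\text{for all }f\in\Pol{s+6,\,s-6}.
\end{equation}
Let $L'$ be the number of lines with $|c_\ell|<1$. Then there is an antipodal
cubature formula on $\Se^7$ of strength $2s+1$ and size $12L+(2s-10)L'$.
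\end{Lemma}

\begin{proof}
For $|c|\le1$, we construct a probability measure $\nu_c$ on the unit circle such
that
\[
  \int z^6\,d\nu_c=c,\qquad\int z^k\,d\nu_c=0\quad(1\le k\le s,\ k\ne6).
\]
If $|c|=1$, take the uniform measure on the six roots of $z^6=c$. If $|c|<1$,
consider the Blaschke product $B(z)=z^6(z^{s-5}+\bar c)/(1+cz^{s-5})$. The equation
$B=1$ has $s+1$ simple roots $z_j$, all on the unit circle. Partial fractions give
\[
  \sum_j\frac1{|B'(z_j)|}\,\frac{z_j+z}{z_j-z}=\frac{1+B(z)}{1-B(z)}
  =1+2\bar cz^6+O(z^{s+1}).
\]
So we can give $z_j$ the mass $1/|B'(z_j)|$.

For each line $\ell$ and each atom $z$ of $\nu_{c_\ell}$, take the two nodes
$\pm\sqrt z\,x_\ell$, each with weight $\frac12w_\ell\,\nu_{c_\ell}(\{z\})$. For
$f\in\Pol{s+k,s-k}$, we have $f(\pm\sqrt z\,x)=z^kf(x)$. The weighted sum of $f$
is thus $\int f\,d\sigma$ if $k=0$. It is zero if $k\ne0$, by \eqref{Cancel} and
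its conjugate when $k=\pm6$, and by the choice of $\nu_c$ otherwise. So all
homogeneous polynomials of degree $2s$ are integrated exactly.
\end{proof}

\subsection{Invariants of two reflection groups}

Let $G$ be a finite unitary group. A weighted union of $G$-orbits of lines is a
projective $s$-design as soon as it integrates the $G$-invariant elements of
$\Pol{s,s}$. The dimension of the space of these invariants is the mean over $G$
of $|h_s|^2$, where $h_s$ is the complete symmetric function of degree $s$ of the
eigenvalues.

We use the Shephard--Todd groups $G_{32}$ and $G_{31}$ \cite{LT}. Modulo their
centres, they have orders $25\,920$ and $11\,520$. Table~\ref{tabClasses} groups
their conjugacy classes by eigenvalues, with $\omega=e^{2\pi i/3}$ and
$\zeta=e^{\pi i/4}$. The sums of $|h_6|^2$ and $|h_7|^2$ are respectively
$77\,760$ and $57\,600$. Hence
\begin{equation}\label{Dim}
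  \dim\bigl(\Pol{6,6}\bigr)^{G_{32}}=3,\qquad
  \dim\bigl(\Pol{7,7}\bigr)^{G_{31}}=5 .
\end{equation}

\begin{table}[H]
\centering\small
\begin{tabular}{|c|r|r||c|r|r|}
\hline
\multicolumn{3}{|c||}{$G_{32}$ modulo centre}&
\multicolumn{3}{c|}{$G_{31}$ modulo centre}\\\hline
eigenvalues&number&$|h_6|^2$&eigenvalues&number&$|h_7|^2$\\\hline\hline
$1,1,1,1$&1&7056&$1,1,1,1$&1&14400\\
$1,1,-1,-1$&315&16&$1,1,-1,-1$&315&0\\
$\pm1,\pm i$&3240&0&$\pm1,\pm i$&2070&0\\
$\pm1,\pm\omega$&3600&1&$\pm1,\pm\omega$&1440&0\\
$1,1,\omega,\omega$&240&9&$1,1,\omega,\omega$&160&36\\
$1,1,\omega,\omega^2$&480&9&$1,1,\omega,\omega^2$&640&9\\
$1,1,\pm i$&540&16&$1,1,\pm i$&180&16\\
primitive 5th roots of 1&5184&1&primitive 5th roots of 1&2304&0\\
$1,1,1,\omega$&80&333&$1,1,1,-1$&60&400\\
$1,\omega,-1,-1$&720&13&$1,1,i,i$&30&32\\
$\pm1,\omega,-\omega^2$&1440&1&$1,i,\omega,i\omega$&960&2\\
$1,\omega,\pm i$&4320&1&$\pm1,\omega,\omega^2$&1920&1\\
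$1$, cube roots of $\omega$&5760&0&$\pm1,\zeta,\bar\zeta$&720&0\\
&&&$\pm i,\zeta,\bar\zeta$&720&0\\\hline
\end{tabular}
\caption{Eigenvalues, up to a common scalar and complex conjugation}
\label{tabClasses}
\end{table}

For each group, we choose one unit vector $r$ on each root line, and set
\[
  R_k(x)=\sum_r|\scal xr|^{2k}.
\]
On the sphere, $R_k$ is the restriction of an invariant of $\Pol{s,s}$ for every
$s\ge k$. Each of its terms has integral $\binom{k+3}3^{-1}$. We call the numbers
$|\scal xr|^2$ the \emph{overlaps} of $x$. We list only the nonzero ones, with
their multiplicities in brackets, and we abbreviate
\[
  \alpha=\tfrac12\bigl(1+\tfrac1{\sqrt3}\bigr),\qquad
  \beta=\tfrac12\bigl(1-\tfrac1{\sqrt3}\bigr).
\]

\subsection{The Eisenstein structure: strength 13}

The $40$ root lines of $G_{32}$ are spanned by the basis vectors $e_j$ and by
\[
  (0,1,-\omega^a,\omega^b),\quad(1,0,-\omega^a,-\omega^b),\quad
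  (1,-\omega^a,0,\omega^b),\quad(1,\omega^a,\omega^b,0).
\]
They carry the $240$ roots of a $G_{32}$-invariant lattice of type $E_8$.

Let $y_1$ and $y_2$ be the unit vectors along $(1,1,0,0)$ and $(1+\sqrt3,1,1,0)$.
The line of $y_1$ contains six of the $2160$ vectors of the second shell of the
lattice, so its orbit has at most $360$ lines. The line of $y_2$ is spanned by
$r+r'$, where $r,r'$ are unit vectors on two distinct root lines and
$\scal r{r'}>0$. Each root line is nonorthogonal to $27$ others, so this orbit has
at most $40\cdot27/2=540$ lines.

\begin{Proposition}\label{Six}
The orbits of $\CC y_1$ and $\CC y_2$, with total weights $3/7$ and $4/7$, form a
projective $6$-design.
\end{Proposition}

\begin{proof}
We compute:
\[
\begin{array}{|c|c|c|c|}\hline
 &\text{overlaps}&R_4&R_6\\\hline
e_1&1\,[1],\ \frac13\,[27]&4/3&28/27\\
y_1&\frac23\,[3],\ \frac12\,[8],\ \frac16\,[24]&10/9&7/18\\
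y_2&\alpha\,[2],\ \beta\,[2],\ \frac\alpha2\,[16],\ \frac\beta2\,[16]&7/6&13/24\\\hline
\end{array}
\]
The three points $(R_4,R_6)$ are not collinear. By \eqref{Dim}, the functions
$1,R_4,R_6$ therefore span the invariants. Finally,
\[
  \tfrac37\cdot\tfrac{10}9+\tfrac47\cdot\tfrac76=\tfrac{40}{35},\qquad
  \tfrac37\cdot\tfrac7{18}+\tfrac47\cdot\tfrac{13}{24}=\tfrac{40}{84},
\]
and these are the integrals of $R_4$ and $R_6$.
\end{proof}

\begin{proof}[Proof of Theorem ($\Se^7$), Claim (i)]
For this design, the families $(c_\ell)$ allowed in Lemma~\ref{Lift} form a compact
convex set, which contains $0$. Take an extreme point. Condition \eqref{Cancel}
consists of $\dim\Pol{12,0}=455$ complex linear equations. If more than $455$ of
the $c_\ell$ were in the open unit disc, a nonzero solution of these equations
would be supported on them, and the point would not be extreme. So $L'\le455$, and
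the size is at most $12\cdot900+2\cdot455=11\,710$.
\end{proof}

The choice $c_\ell=0$ gives a completely explicit formula, made of regular
$14$-gons, with at most $12\,600$ nodes.

\subsection{The Gaussian structure: strength 15}

For $G_{31}$, we take the $60$ vectors
\[
  e_j,\qquad\tfrac{1+i}2(e_j+i^ae_k)\quad(j<k),\qquad
  \tfrac12(1,i^a,i^b,i^c)\quad(a+b+c\text{ even}).
\]
Their multiples by powers of $i$ form a root system of type $E_8$, which the group
preserves. Up to scalars, $G_{31}$ is the Clifford group of $\CC^2\otimes\CC^2$. It
permutes, up to sign, the $15$ nontrivial tensor products $P$ of Pauli matrices.
This gives further invariants
\[
  K_k(x)=\sum_P\scal{Px}x^k\qquad(k=4,6);
\]
the first of them is used in \cite{ZKGG} to study $4$-designs. The variable
$u=\scal{Px}x$ has density $\frac34(1-u^2)$ on $[-1,1]$, so $K_4$ and $K_6$ have
integrals $9/7$ and $5/7$.

Let $v=(\sqrt\alpha,\zeta\sqrt\beta)$. It is an eigenvector of an element $U$ of
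projective order $3$ in the Clifford group of $\CC^2$. Set
\[
  x_1=e_1,\quad x_2=(v,0,0),\quad x_3=v\otimes v,\quad
  x_4=\tfrac1{\sqrt3}(1,1,1,0),\quad x_5=\tfrac1{\sqrt2}(1,\zeta,0,0).
\]
The orbits of the first four lines have at most $60$, $240$, $640$ and $960$
elements. Indeed, modulo scalars:
\begin{itemize}
\item $\CC x_2$ is fixed by $1\otimes U$ and by the $16$ block matrices
  $\mathrm{diag}(1,1,A)$, with $A$ in the Pauli group of $\CC^2$, hence by a group
  of order at least $48$;
\item $\CC x_3$ is fixed by $U\otimes1$, $1\otimes U$ and the exchange of the
  factors, which generate a group of order $18$;
\item $\CC x_4$ is fixed by the permutations of the first three coordinates and
  the sign change of the last, which generate a group of order $12$.
\end{itemize}

The overlaps are as follows. For later use, a sign $\pm$ records that
$\scal xr^{12}=\pm|\scal xr|^{12}$.
\[
\begin{array}{|c|l|}\hline
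x_1&1\,[1,+],\quad\frac12\,[12,-],\quad\frac14\,[32,+]\\
x_2&\alpha\,[3,+],\quad\beta\,[3,-],\quad\frac\alpha2\,[24,-],\quad
    \frac\beta2\,[24,+]\\
x_3&\alpha^2\,[9,+],\quad\beta^2\,[9,+],\quad\frac12\,[3,-],\quad
    \frac13\,[9,+],\quad\frac16\,[27,-]\\
x_4&\frac34\,[2,+],\quad\frac23\,[3,-],\quad\frac13\,[9,+],\quad
    \frac16\,[12,-],\quad\frac1{12}\,[18,+],\quad\frac5{12}\,[12]\\
x_5&\frac{2\pm\sqrt2}4\,[2\text{ each}],\quad\frac12\,[2],\quad
    \frac{2\pm\sqrt2}8\,[16\text{ each}],\quad\frac14\,[16]\\\hline
\end{array}
\]
For the overlap $\frac5{12}$, the twelfth powers are $(2\pm i)^{12}/12^6$, six
times each, and $\Re\,(2+i)^{12}=11\,753$.

\begin{Proposition}\label{Seven}
The orbits of $\CC x_1,\dots,\CC x_4$, with total weights
$(\mu_1,\dots,\mu_4)=\frac1{35}(2,6,9,18)$, form a projective $7$-design.
\end{Proposition}

\begin{proof}
We compute:
\[
\begin{array}{|c|c|c|c|c|}\hline
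 &K_4&K_6&R_6&R_7\\\hline
x_1&3&3&153/128&561/512\\
x_2&5/3&11/9&13/16&697/1152\\
x_3&7/9&19/81&251/432&19/54\\
x_4&11/9&43/81&2401/3456&2179/4608\\
x_5&2&3/2&927/1024&2941/4096\\\hline
\text{integral}&9/7&5/7&5/7&1/2\\\hline
\end{array}
\]
The last row is the combination of the first four with coefficients $\mu_j$. By
\eqref{Dim}, it remains to check that $1,K_4,K_6,R_6,R_7$ are linearly independent.
The first three are independent on $\{x_1,x_2,x_5\}$. The functions
\[
  R_6-\tfrac9{512}(20+15K_4+K_6),\qquad R_7-\tfrac{17}{2048}(6+35K_4+7K_6)
\]
vanish on this set. Their values are $(35/1728,\,1295/20736)$ at $x_3$ and
$(5/432,\,385/10368)$ at $x_4$, and these pairs are not proportional.
\end{proof}

\begin{proof}[Proof of Theorem ($\Se^7$), Claim (ii)]
The invariants of $\Pol{13,1}$ correspond to the equivariant polynomial vector
fields of degree $13$. For $G_{31}$, the ring of polynomial invariants has
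generators of degrees $8,12,20,24$. The equivariant vector fields form a free
module over it, with generators of degrees $1,13,17,29$ \cite{LT}. So
$(\Pol{13,1})^{G_{31}}$ has dimension $2$. It contains $|x|^2I$ and $J$, where
\[
  I(x)=\sum_r\scal xr^{12},\qquad J(x)=\sum_r\scal xr^{12}\,|\scal xr|^2 .
\]
The signed overlaps give:
\[
\begin{array}{|c|c|c|c|c|}\hline
 &x_1&x_2&x_3&x_4\\\hline
I&105/128&35/(32\sqrt3)&35/72&175/1152\\
64\,\mu_jI&3&4\sqrt3&8&5\\
252\,J/I&279&213&158&191\\\hline
\end{array}
\]
In particular, $|x|^2I$ and $J$ form a basis.

Represent each line in the orbit of $\CC x_j$ by a vector $gx_j$, with
$g\in G_{31}$. Since $I(x_j)\ne0$, this vector is unique up to a twelfth root of
unity. Such a factor does not affect the value of $f\in\Pol{13,1}$. The mean of
$f$ over the representatives is thus the value at $x_j$ of its average over the
group. Give $c_\ell$ a constant value $c_j$ on each orbit. Then \eqref{Cancel} need
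only be checked for $I$ and for $252J-158I$, and it reads
\[
  3c_1+4\sqrt3\,c_2+8c_3+5c_4=0,\qquad 33c_1+20\sqrt3\,c_2+15c_4=0 .
\]
There is a triangle with sides $33$, $20\sqrt3$ and $15$. So the second equation
has a solution with $|c_1|=|c_2|=|c_4|=1$. The first then gives
$c_3=(9c_1-5c_4)/20$, whence $|c_3|\le7/10$. Lemma~\ref{Lift} yields a formula of
size at most $12\cdot1900+4\cdot640=25\,360$.
\end{proof}

\section{Summary and remaining questions}\label{SectResults}

Table~\ref{tabS7} compares the sizes on $\Se^7$. Its last column gives the Linear
Programming lower bounds computed in \cite{HPV}.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
strength&group&lines&size&size in \cite{HPV}&bound\\\hline\hline
$13$&$G_{32}$&$900$&$\le11\,710$&$24\,240$&$4\,361$\\\hline
$15$&$G_{31}$&$1\,900$&$\le25\,360$&$26\,400$&$9\,190$\\\hline
\end{tabular}
\caption{Cubature formulas on $\Se^7$}\label{tabS7}
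\end{table}

We do not claim that these sizes are minimal, and we have not reduced the other
sizes tabulated in \cite{HPV}. Three further points are not settled here.
\begin{itemize}
\item For shell formulas, we have the optimal order of the radius but not the
  optimal constant. For $E_8$, the least radius lies between
  $(1+o(1))\,t/(2\pi\sqrt2)$ and $5(t+4)$.
\item The shell formulas of Theorem (Shells)(i), at the least radius allowed there,
  have size $O(t^n)$. We reach the optimal order $t^{n-1}$ only by using parts of
  shells.
\item The construction of designs from whole shells needs $n$ to be even.
\end{itemize}

\end{document}
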